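\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\begin{document}

\title{Classicality of virtualized link diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Virtualizing crossings of a link diagram preserves its Turaev surface and its Jones polynomial, but usually changes the link. We show that if any set of crossings in a classical diagram is virtualized, the result is either the original link or a link that is not classical. To do so, we half-twist bands as in the Turaev construction and prove that, after two kinds of simplification, the resulting surface realizes the virtual genus. This answers a question of Fenn, Kauffman and Manturov in the case where the virtualizations are performed on a classical diagram. We then compute some virtual genera.
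\end{abstract}

\maketitle

\section{Introduction}

Virtual links were introduced by Kauffman \cite{Kauffman} as diagrams with classical and virtual crossings, taken up to generalized Reidemeister moves. By \cite{KK} and \cite{CKS}, they can also be regarded as links in thickened oriented surfaces, up to homeomorphism and the addition or removal of empty handles. One passes from the first description to the second as follows. Throughout, links are oriented and $I=[0,1]$.

\begin{definition}
Given a virtual diagram $D$, take an oriented disk for each classical crossing and join these disks, respecting orientations, by a band for each edge. A component without classical crossings is given an annulus. Call the resulting surface $N(D)$. Capping its boundary with disks, called \emph{faces}, yields the \emph{Carter surface} $\Sigma(D)$, and $D$ determines a link $L(D)\subset\Sigma(D)\times I$. The diagram is \emph{classical} if $\Sigma(D)$ is a union of spheres. A virtual link is \emph{classical} if it has a classical diagram.
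\end{definition}

The genus of a disconnected surface means the sum of the genera of its components. The \emph{virtual genus} of a link is the least genus of a surface that carries it. A properly embedded annulus in $\Sigma\times I$ is \emph{essential} if it is $\pi_1$-injective and has one boundary curve on each of $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$. Kuperberg \cite{Kuperberg} proved that all representatives of a virtual link destabilize to the same irreducible one. We use this in the following form.

\begin{theorem}\label{kuperberg}
\begin{enumerate}[(i)]
\item Classical diagrams of the same virtual link represent isotopic links in $S^3$.
\item If the genus of $\Sigma$ exceeds the virtual genus of $L\subset\Sigma\times I$, then some essential annulus is disjoint from $L$.
\end{enumerate}
\end{theorem}

For (ii), take the first destabilization along a homotopically nontrivial curve. The earlier ones only cut off sublinks that lie in balls, and the annulus can be moved off those balls.

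\begin{definition}
To \emph{virtualize} a classical crossing is to flank it by two virtual crossings, one on each side. Equivalently, its disk is turned over in space, which reverses the cyclic order of the four ends and exchanges the overstrand with the understrand. We write $D^S$ for the result of virtualizing every crossing in a set $S$.
\end{definition}

Virtualization preserves the Jones polynomial. Kauffman \cite{Kauffman} used this to turn any nontrivial classical knot into a nontrivial virtual knot with Jones polynomial $1$, and the problem arose of deciding whether such a knot can be classical. Silver and Williams \cite{SW} and Dye and Kauffman \cite{DK} obtained results for a single virtualized crossing. Dye, Kaestner and Kauffman \cite{DKK} proved that Kauffman's knots are never classical. Their proof combines Manturov's Khovanov homology for virtual knots \cite{ManturovKh}, which is unchanged by virtualization, with the theorem of Kronheimer and Mrowka \cite{KM} that Khovanov homology detects the unknot. More generally, Fenn, Kauffman and Manturov \cite{FKM,FIKM} asked whether virtualization can ever relate two different classical links. Khovanov homology says nothing about this when the two links have the same homology.

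Our main result holds for every classical diagram and every set of crossings.

\begin{theorem}\label{main}
Let $D$ be a classical diagram of a link $K$, and let $S$ be any set of its crossings. Then $D^S$ represents either $K$ or a link that is not classical.
\end{theorem}

Our construction resembles the Turaev surface \cite{Turaev}, in the form used by Adams et al.\ \cite{Adams}. There, a half-twist is inserted into each band of $N(D)$ that belongs to a non-alternating edge. The link becomes alternating on the resulting surface, so the extension in \cite{thickened} of Menasco's theory \cite{Menasco} applies to it. Now $N(D^S)$ is also obtained from $N(D)$ by half-twisting bands, namely those with exactly one end in $S$. The new diagram need not be alternating. We show that an argument in the style of Menasco applies nonetheless, with the tangles between the half-twists playing the role of crossings. The Euler characteristic count is of the kind used in \cite{Lackenby} and \cite{HP}.

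The Turaev surface-link pair of a diagram records its underlying graph and each of its crossings up to turning over. Hence two diagrams have the same pair only if they differ by virtualizations and detour moves (see \cite{Adams}), and Theorem \ref{main} can be restated as follows.

\begin{corollary}
Let $D$ be a classical diagram of $K$. Then $K$ is the only classical link that has a diagram, classical or virtual, with the same Turaev surface-link pair as $D$.
\end{corollary}

We emphasize that the question of \cite{FKM} is not settled in full here. That question allows virtualizations to alternate with generalized Reidemeister moves any number of times. We allow arbitrary Reidemeister moves after the virtualizations, but the diagram being virtualized must be classical.

In Section 2, we cut the half-twisted surface into pieces and describe two moves that simplify it. In Section 3, we prove that a fully simplified surface realizes the virtual genus, and we deduce Theorem \ref{main}. In Section 4, we give a criterion that can be checked directly and apply it to examples.

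\section{Half-twisted surfaces of classical diagrams}

We begin with a way of recording the half-twists. The marks below correspond to the bars of Bourgoin's twisted links \cite{Bourgoin}.

\begin{definition}
A \emph{marked diagram} is a classical diagram $D$ together with finitely many points on its edges, called \emph{marks}, and a black and white coloring of the components of $D\setminus\{\text{marks}\}$ such that the color changes at every mark. Marks may slide along edges. We write $D^*$ for the diagram obtained by virtualizing all of the black crossings.
\end{definition}

Every $D^S$ arises in this way: color the crossings of $S$ black, and mark each edge with exactly one end in $S$. Turning over the black parts of $N(D)$ shows that $N(D^*)$ is obtained by cutting $N(D)$ across the band at each mark and regluing with a half-twist.

\begin{example}
A checkerboard shading divides the crossings of $D$ into two types, and an edge is non-alternating exactly when its ends have different types. If one type is colored black, then $\Sigma(D^*)$ is the Turaev surface of $D$.
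\end{example}

Through each mark, draw an arc in $\Sigma(D^*)$ that crosses the diagram there and joins the centers of the faces on its two sides. These arcs form an embedded graph $\Gamma$. Cutting $\Sigma(D^*)$ along $\Gamma$ gives compact surfaces, called \emph{pieces}. The boundary circles of a piece are divided into \emph{sides}, each of which is a copy of an edge of $\Gamma$ and contains one mark.

If $V$ is a piece, we call $V\times I$ a \emph{block}. It contains a tangle, namely its part of the link. The product of an edge of $\Gamma$ with $I$ is a \emph{wall}, and the product of a vertex with $I$ is a \emph{pole}. The link misses the poles and punctures each wall once.

The same construction can be carried out in $\Sigma(D)$, and \emph{it produces the same blocks}, except that the black ones are turned over. Indeed, on either surface the piece containing a component $X$ of $D\setminus\{\text{marks}\}$ is the ribbon neighborhood of $X$, with a disk attached to each boundary curve that passes no mark. The remaining faces are cut by the graph into sectors, each attached along a single arc, and these do not change the piece.

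\begin{definition}
We allow two moves on a marked diagram.
\begin{enumerate}[(i)]
\item \emph{Redrawing.} Isotope the tangle in a block $V\times I$, keeping $\partial V\times I$ fixed. The new tangle diagram takes the color of the old one.
\item \emph{Flipping.} Suppose a simple closed curve on a sphere carrying $D$ meets $D$ transversely in exactly two points, both of them marks. Turn over a disk that it bounds, exchange the colors in that disk, and erase the two marks.
\end{enumerate}
\end{definition}

\begin{lemma}\label{moves}
Neither move changes the classical link represented by $D$ or the virtual link represented by $D^*$.
\end{lemma}

\begin{proof}
A redrawing is an isotopy in both $\Sigma(D)\times I$ and $\Sigma(D^*)\times I$, since these are assembled from the same blocks. A flip rotates a connected summand of $D$ about the axis through its two ends, which is an isotopy. Each crossing in the disk is both turned over and recolored, so $D^*$ is unchanged.
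\end{proof}

For a closed orientable surface $\Sigma$, let $x(\Sigma)$ be the sum of $2g-1$ over its components of genus $g>0$. Compressing along an essential curve lowers $x$, while compressing along an inessential curve leaves it unchanged. The Carter surface of a diagram drawn on $\Sigma$ is obtained by compressing along curves that miss the diagram and discarding empty components. So its value of $x$ is at most $x(\Sigma)$, and is strictly smaller if some essential curve on $\Sigma$ misses the diagram.

\begin{definition}
The \emph{complexity} of a marked diagram is the pair consisting of its number of marks and $x(\Sigma(D^*))$, ordered lexicographically. A marked diagram is \emph{taut} if no sequence of moves lowers its complexity.
\end{definition}

Complexities are well-ordered, so every marked diagram can be made taut by moves.

\begin{definition}
A \emph{cap} is a properly embedded disk in a block, disjoint from the tangle, whose boundary is isotopic in the punctured boundary of the block to a curve that lies in two consecutive walls and encloses both of their punctures.
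\end{definition}

\begin{lemma}\label{taut}
A taut marked diagram has the following properties.
\begin{enumerate}[(i)]
\item Every boundary circle of a piece has at least four sides.
\item Every vertex of $\Gamma$ has valence at least four.
\item No block contains a cap.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The color changes at each mark, so a mark appears at most once on the boundary of a given piece. Push a boundary circle slightly into its piece and view it in $\Sigma(D)$. It is a simple closed curve on a sphere that crosses $D$ once for each side, so the number of sides is even. If there were two, a flip would lower the complexity.

(ii) A vertex of valence $d$ corresponds to a boundary curve of $N(D^*)$ that is divided into $d$ arcs as it passes marks. These arcs are alternately black and white, so $d$ is even. Suppose that $d=2$. If the two marks coincide, the black arc gives a boundary circle of a piece with one side, contrary to (i). Otherwise, view the two arcs in $\partial N(D)$. At each of the two marks they end on opposite sides of the band. Joining them across the bands gives a simple closed curve in $\Sigma(D)$ that meets $D$ only at these two marks, so a flip applies.

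(iii) Suppose $V\times I$ contains a cap. We may assume that its boundary lies in two consecutive walls, where it bounds a twice-punctured disk $\Delta$. Since $V\times I$ is a handlebody, the cap and $\Delta$ cobound a ball $B$. By an isotopy that is supported near $B$ and fixes $\partial V\times I$, shrink $B$ toward $\Delta$ until its projection to $V$ misses the projection of the rest of the tangle. After this redrawing, a curve surrounding the projection of $B$ meets the diagram only at the two marks. Again a flip applies.
\end{proof}

\begin{lemma}\label{euler}
If $D$ is taut, then every component of $\Sigma(D^*)$ that contains a mark has positive genus.
\end{lemma}

\begin{proof}
Suppose the component contains $m>0$ marks. By Lemma \ref{taut}, it contains at most $2m/4$ vertices of $\Gamma$ and at most $2m/4$ pieces that are disks. The other pieces have nonpositive Euler characteristic. So the Euler characteristic of the component is at most $m/2-m+m/2=0$.
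\end{proof}

\section{Virtual genus of virtualized classical diagrams}

In this section we show that half-twists cannot conceal a destabilization. We need the following result of Waldhausen \cite[Lemma 3.4]{Waldhausen}. Let $V$ be a compact orientable surface with boundary, and consider finitely many disjoint properly embedded surfaces in $V\times I$. Suppose each is either a disk meeting $\partial V\times I$ in two vertical arcs, or an incompressible annulus running from $V\times\{0\}$ to $V\times\{1\}$. Then an isotopy fixing $\partial V\times I$ makes all of them vertical.

\begin{proposition}\label{annuli}
Let $D$ be a marked diagram with properties (i), (ii) and (iii) of Lemma \ref{taut}. If some essential annulus is disjoint from $L(D^*)$, then the tangles can be redrawn so that the diagram misses an essential simple closed curve on $\Sigma(D^*)$.
\end{proposition}

\begin{proof}
Let $M=\Sigma\times I$ be the component containing such an annulus, and let $L$ be the part of the link in $M$. The surface $\Sigma$ has positive genus. It therefore contains a mark, since otherwise it would be a component of $\Sigma(D)$. Thus all of its pieces have boundary. As $M$ is aspherical, every map of a sphere into $M$ that is transverse to $L$ meets $L$ an even number of times. We refer to this fact as \emph{parity}.

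Among all essential annuli in $M\setminus L$ that are transverse to the poles and walls, choose $A$ to minimize first the number of points in which it meets the poles, and then the number of components in which it meets the walls.

\medskip
\noindent\emph{Step 1: The intersections with a wall.}
Let $R$ be a wall, viewed as a once-punctured rectangle with a top, a bottom and two vertical sides.

A circle of $A\cap R$ is null-homotopic in $M$, so it bounds a disk in $A$. By parity, it does not enclose the puncture of $R$. If there were any circles, we could replace the disk in $A$ bounded by one that is innermost in $R$ with the disk it bounds in $R$, and push off. This contradicts minimality, so there are no circles.

Next, suppose an arc of $A\cap R$ cuts off an unpunctured disk that meets $\partial R$ in one side or in two adjacent sides. Choose an innermost such disk. If it meets a vertical side, then isotoping $A$ across it removes one or two points of intersection with a pole. Otherwise the arc has both ends on the top, or both on the bottom. Boundary compression along the disk then yields a disk and an essential annulus, and this annulus contradicts minimality. So there are no such arcs.

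Finally, an arc with both ends on the top cannot enclose the puncture. Such an arc would cut a disk from $A$, and together with the punctured disk in $R$ this would give a singular disk that meets $L$ once and has its boundary in $\Sigma\times\{1\}$. That boundary is null-homotopic in $\Sigma\times\{1\}$, contradicting parity. The same holds for the bottom.

Each arc of $A\cap R$ is therefore of one of four kinds:
\begin{enumerate}[(a)]
\item a \emph{level arc} joins the two vertical sides, and is an \emph{over-arc} or an \emph{under-arc} according as it passes above or below the puncture;
\item a \emph{U-turn} has both ends on one vertical side and encloses the puncture;
\item a \emph{hook} joins a vertical side to the top or bottom, and cuts off a triangle containing the puncture;
\item an \emph{upright arc} joins the top to the bottom.
\end{enumerate}

\medskip
\noindent\emph{Step 2: The regions of $A$.}
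These arcs form a graph on $A$. Its \emph{interior vertices} are the points where $A$ meets poles, and each has valence at least four. Cutting $A$ along the graph gives \emph{regions}, each properly embedded in a block. Let $n(P)$ be the number of corners of a region $P$, counting both those at interior vertices and those on $\partial A$. We claim that if $P$ is a disk, then $n(P)\geq4$, and that when $n(P)=4$ the following hold.
\begin{enumerate}
\item[(1)] If $P$ misses $\partial A$, then the side opposite an over-arc is an over-arc.
\item[(2)] If $P$ has exactly one side on $\partial A$, then the opposite side is a level arc. It is an over-arc if that side is on the top of $M$, and an under-arc if that side is on the bottom.
\end{enumerate}
Let $P\subset V\times I$ be a disk with $n(P)\leq4$. By parity, any disk that $\partial P$ bounds in $\partial(V\times I)$ contains an even number of punctures.

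Suppose first that $P$ misses $\partial A$. Then $\partial P$ lies in a component of $\partial V\times I$, which is a cycle of $k\geq4$ walls, and it consists of level arcs and U-turns. As we travel along $\partial P$, a level arc advances us by one wall and a U-turn reverses our direction. In particular, the number of U-turns is even.

If there are no U-turns, then $n(P)$ is a positive multiple of $k$. So $n(P)=k=4$ and $\partial P$ goes once around the cycle. Since it bounds $P$, the piece $V$ is a disk. The punctures below $\partial P$ correspond to its over-arcs, so the number of over-arcs is even. If there were exactly two and they were consecutive, then $P$ would be a cap. In all remaining cases, opposite sides are of the same kind.

If there are U-turns, there are at most two level arcs. As $k\geq 4$, the net advance must be zero, which leaves three possibilities. Two U-turns alone would make $P$ a cap. Four U-turns alone would lie in two consecutive walls, as a nested pair in each, and would form two closed curves rather than one. So there are two U-turns alternating with two level arcs, and the level arcs lie in the same wall. Then $\partial P$ encloses the punctures of the two neighboring walls. It also encloses the puncture of the middle wall exactly when one level arc is an over-arc and the other is an under-arc. Parity excludes this, which proves (1).

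Now suppose that $P$ meets $\partial A$. Each of its sides on $\partial A$ contributes two corners. If there are two such sides, then $n(P)\geq4$ and there is nothing more to prove. So assume there is exactly one, say $\tau\subset V\times\{1\}$. The rest of $\partial P$ is a path $\rho$ in $\partial V\times I$ that begins and ends with hooks and passes through one or two interior vertices. It lies in at most three consecutive walls, so it cobounds a disk in $\partial V\times I$ with an arc $s\subset\partial V\times\{1\}$. Since $P$ is a disk, $\tau$ is homotopic to $s$ in $V\times\{1\}$, and hence $\tau\cup s$ bounds a disk there. Thus $\partial P$ bounds a disk in $\partial(V\times I)$ whose punctures are exactly those between $\rho$ and $s$.

If $\rho$ consists of two hooks, then $P$ is a cap. If it consists of a hook, a U-turn and a hook, then the hooks are parallel in one wall and only the puncture of the U-turn is enclosed, contrary to parity. So $\rho$ consists of a hook, a level arc and a hook, and $n(P)=4$. The punctures of the two outer walls are enclosed, so by parity the middle one is not, and the level arc is an over-arc. The case of the bottom is symmetric. This proves the claim.

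\medskip
\noindent\emph{Step 3: The annulus misses the poles.}
Suppose there is an interior vertex. Write $d(v)$ for the valence of an interior vertex $v$. Every endpoint of an arc on $\partial A$ carries two corners, so counting cells gives
\[
0=\chi(A)=\sum_{v}\Big(1-\frac{d(v)}4\Big)+\sum_{P}\Big(\chi(P)-\frac{n(P)}4\Big).
\]
Every term is at most zero, and hence every term is zero. A region with no corners would be all of $A$, which is not the case. So each interior vertex has valence four and each region is a disk with four corners.

Give each region the metric of a unit square. Then $A$ is a flat annulus with geodesic boundary, so it is a right circular cylinder tiled by squares. It has at least two rows, since there is an interior vertex. Follow a column of squares from the boundary curve on the top of $M$ to the one on the bottom. By (2), the lower side of the first square is an over-arc. By (1), so is each later side that separates two squares of the column. But by (2), the upper side of the last square is an under-arc. This contradiction shows that $A$ misses the poles.

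\medskip
\noindent\emph{Step 4: Straightening the annulus.}
All arcs are now upright, and we isotope $A$ in $M\setminus L$ so that they are vertical segments. They are spanning arcs of $A$. So either they cut $A$ into disks, each meeting the walls of its block in two vertical arcs, or there are none and $A$ lies in one block. By Waldhausen's lemma, isotopies of the blocks that fix the walls carry $A$ to $\gamma\times I$ for an essential curve $\gamma$. These isotopies redraw the tangles so that their projections miss $\gamma$.
\end{proof}

We can now determine the virtual genus, and with it prove the main result.

\begin{theorem}\label{genus}
If $D$ is a taut marked diagram, then the virtual genus of the link represented by $D^*$ equals the genus of $\Sigma(D^*)$. This genus is zero if and only if $D$ has no marks.
\end{theorem}

\begin{proof}
Suppose the genus of $\Sigma(D^*)$ exceeds the virtual genus. By Theorem \ref{kuperberg}, an essential annulus misses $L(D^*)$. By Lemma \ref{taut} and Proposition \ref{annuli}, we can redraw so that the diagram misses an essential curve. The new marked diagram has the same number of marks and a smaller value of $x$, contrary to tautness.

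If there is a mark, the genus is positive by Lemma \ref{euler}. If there is none, then $\Sigma(D^*)$ is $\Sigma(D)$ with some components turned over.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Mark $D$ so that $D^*=D^S$, and apply moves until a taut marked diagram $D_1$ is reached. By Lemma \ref{moves}, $D_1$ represents $K$, and $D_1^*$ represents the same virtual link as $D^S$. If that link is classical, its virtual genus is zero, so $D_1$ has no marks by Theorem \ref{genus}. Then each connected component of $D_1$ has a single color, and $D_1^*$ is obtained by turning over some of these components. This is a rotation of some split summands of $K$, so $D_1^*$ is a classical diagram of $K$.
\end{proof}

The proof also identifies when the first alternative of Theorem \ref{main} occurs.

\begin{corollary}
The link represented by $D^*$ is classical if and only if all marks of $D$ can be removed by redrawing and flipping.
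\end{corollary}

The hypothesis that $D$ is classical enters through the flips used in Lemma \ref{taut}. On a surface of positive genus, a curve meeting the diagram twice may be essential, and then it need not cut off a classical summand. This is the obstacle to extending our argument to the general question of \cite{FKM}.

\begin{question}
Does Theorem \ref{main} remain true when $D$ is an arbitrary virtual diagram of the classical link $K$?
\end{question}

\begin{question}
For which taut marked diagrams is $L(D^*)$ hyperbolic in $\Sigma(D^*)\times I$, in the sense of \cite{Adams}?
\end{question}

\section{Some virtual genera}

In practice one need not verify tautness, because it is enough to examine the blocks one at a time.

\begin{definition}
A block $V\times I$ is \emph{split} if its tangle can be redrawn so that its projection misses either an essential simple closed curve in $V$, or a properly embedded arc that does not cut off a disk free of marks.
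\end{definition}

\begin{corollary}\label{criterion}
Suppose a marked diagram $D$ has properties (i) and (ii) of Lemma \ref{taut} and has no split block. Then $\Sigma(D^*)$ realizes the virtual genus.
\end{corollary}

\begin{proof}
The proof of Lemma \ref{taut}(iii) shows that a block containing a cap is split, so Proposition \ref{annuli} applies. If the genus were not minimal, an essential curve $\gamma$ would miss the redrawn diagram. No block is split, so $\gamma$ does not lie in a single piece, and each of its arcs in a piece cuts off a disk free of marks. Each such arc is homotopic into the two half-edges of $\Gamma$ that lie between consecutive marks, and these half-edges share a vertex. Consecutive arcs of $\gamma$ determine the same vertex. So $\gamma$ is homotopic into the union of the half-edges at a single vertex, which is a tree. This is a contradiction.
\end{proof}

\begin{example}\label{twotangles}
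Suppose a circle meets a classical diagram in $2n\geq4$ points and divides it into two connected tangle diagrams, neither of which is split. Virtualize every crossing on one side. Then the virtual genus is exactly $n-1$.

To see this, note that both pieces are disks with $2n$ sides. Number the gaps between consecutive marks cyclically. Because of the half-twists, a boundary curve of $N(D^*)$ runs along gap $j$ on the black side, then gap $j+1$ on the white side, and so on. Thus $\Gamma$ has two vertices, each of valence $2n$, and $\chi(\Sigma(D^*))=2-2n+2$. Corollary \ref{criterion} now applies.
\end{example}

\begin{example}
A rational tangle is split only if its fraction is $0$ or $\infty$, since it has a unique compressing disk. So if $D$ is the numerator closure of the sum of two other rational tangles $p/q$ and $r/s$, drawn in the standard way, then virtualizing all crossings of either one gives a link of virtual genus one. When $|ps+qr|=1$, the diagram $D$ represents the unknot, and the resulting virtual knot has Jones polynomial $1$.
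\end{example}

\begin{example}
The Conway and Kinoshita--Terasaka knots are distinct but have the same Jones polynomial and the same Khovanov homology. By Theorem \ref{main}, no classical diagram of one, however large, can be virtualized to give a diagram of the other.
\end{example}

\begin{example}
We end by recovering the theorem of \cite{DKK} on Kauffman's construction. Start with a classical diagram of a nontrivial knot $K$, and let $D$ be a diagram of the unknot obtained by changing a set $S$ of its crossings. Kauffman \cite{Kauffman} showed that $D^S$ has the same involutory quandle as $K$, so it is nontrivial by Winker's theorem \cite{Winker} that this quandle detects the unknot among classical knots. By Theorem \ref{main}, it is not classical. This argument uses neither Khovanov homology nor gauge theory.
\end{example}

\end{document}
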